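# On the Bandwidth Needed for Full Diversity in Source Transmission over Block-Fading Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a Gaussian source sent over $L$ independently fading blocks of an $M\times N$ Rayleigh channel that is known only to the receiver. The expected distortion cannot decay with an SNR exponent larger than the full diversity $LMN$. We ask for the smallest number $b^*$ of channel uses, per block and per source sample, at which this exponent is attained. The known bounds are $M+N-1\le b^*\le LMN$. We show that neither has the right order: $b^*=(1+o(1))(M+N-1)\ln T$ as $T=L\min(M,N)$ grows. For $L$ parallel scalar channels we obtain $b^*=\ln L+\ln\ln L+1+o(1)$, and for three parallel channels we obtain the exact value $b^*=2.7456\ldots$. The direct part delivers each refinement layer of the source in nested portions at different power levels. The converse holds for all joint source–channel codes.

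## 1 Introduction

When the transmitter does not know a slowly fading channel, it must serve all channel states with one signal. Each state acts as a separate decoder, and with several blocks or antennas these decoders are not ordered by degradation. Laneman et al. [2] proposed to measure performance by the *distortion exponent*, the rate at which the expected distortion decays with the SNR. Characterizing it for all bandwidth ratios is an open problem [4], [6], [7].

Caire and Narayanan [3] and Gündüz and Erkip [4] bounded the exponent by revealing the channel to the transmitter. This *informed-transmitter bound* reaches the full diversity $LMN$ at $b=M+N-1$, where $b$ counts channel uses per block and per source sample.

Gündüz and Erkip attained full diversity by superposition for $b>MN$ with one block [4], and for $b>L$ with $L$ scalar blocks [5]. Bhattad, Narayanan and Caire [6] extended this to $b>LMN$ in general. They also proved that the informed-transmitter bound is attained for small $b$, and that for one block pure superposition cannot reach full diversity below $b=MN$. We know of no smaller sufficient ratio and no larger necessary one. In terms of the total ratio $Lb$, the gap for scalar blocks is between $L$ and $L^2$.

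In this work we close the gap in the leading order for all systems with many modes. For scalar blocks we close it up to a term that vanishes as $L\to\infty$, and for three scalar blocks we close it completely. As a consequence, when $T$ is large the exponent becomes known exactly on all but a vanishing fraction of the interval left open in [6]. We do not determine the exact threshold for finite $L\ge4$, nor the exponent at intermediate bandwidths.

The direct part resembles an idea that Maor and Merhav [1] used for successive refinement in the Kaspi/Heegard–Berger problem. They describe a codeword by nested bins. The index of a large bin suffices for a decoder with good side information, and an internal index completes the description for a decoder with poor side information. In our scheme, the other fading blocks can be viewed as the side information of any one block. Each layer is delivered in successive portions, and each channel state collects as many portions as it needs. As in Tuncel [8], the bins are left implicit in the channel code. Time slots and superposition were already combined in the Box scheme of [6]; our gain comes from decoding each layer jointly across slots with different power profiles.

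The converse starts from noisy copies of the source, as in Reznic, Feder and Zamir [9] and Tian, Diggavi and Shamai [10]. Its simplest case is a Han-type inequality [11], of the kind used in multilevel diversity coding [12]. The sharp bounds need a new inequality, Lemma 3, over channel states of graded strength.

The constant $a(L)$ that appears below is known from a different problem, the merging of $p$-values by their harmonic mean [13]. That problem rests on the dual bounds of [14] and on the constant-sum couplings of Wang and Wang [15]. Our test measures are related couplings, which must in addition be compatible with the submodularity of mutual information.

Sections 2 and 3 give the notation and the problem. Section 4 states the results. Sections 5 and 6 prove the converse and direct parts.

## 2 Notation Conventions and Preliminaries

Logarithms are natural. We write $x^+=\max(x,0)$ and $x\wedge y=\min(x,y)$, and $|\pi|$ for the total mass of a measure $\pi$. The $r$-th unit vector is $e_r$. Set
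$$m=\min(M,N),\qquad T=mL,\qquad c=M+N-1,\qquad d_0=LMN .$$

The channel matrices $H_1,\dots,H_L$ are independent $N\times M$ matrices with i.i.d. $\mathcal{CN}(0,1)$ entries. For $1\le i\le m$, *mode* $r=(i-1)L+l$ is the $i$-th largest eigenvalue $G_r$ of $H_lH_l^\dagger$. Its weight is
$$\delta_r=M+N+1-2\lceil r/L\rceil .$$
Thus $\delta_1=\dots=\delta_L=c$, $\delta_T=|M-N|+1$ and $\sum_r\delta_r=d_0$. For $\beta\in\mathbb R^T$ let $\sigma(\beta)=\sum_r\delta_r\beta_r$. We call $\beta$ *ordered* if $\beta_r\ge\beta_{r+L}$ for all $r\le T-L$.

The ordered eigenvalues of one block have a density proportional to $\prod_i g_i^{|M-N|}e^{-g_i}\prod_{i<j}(g_i-g_j)^2$ (see [16]). We use two consequences.

First, bounding $g_i-g_j$ by $g_i$ shows that $E\prod_r(G_r\wedge1)^{-\theta\delta_r}<\infty$ for $0<\theta<1$. By Markov's inequality,
$$\Pr\Big\{\prod_r(G_r\wedge1)^{\delta_r}<\eta\Big\}\le C_\theta\,\eta^{\theta}.\tag{1}$$

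Second, let $\gamma\in(0,1]^T$ be ordered. Integrating the density over $g_i\in[4^{-i}\gamma_i,\,2\cdot4^{-i}\gamma_i]$ in each block gives
$$\Pr\{G_r\le\gamma_r\text{ for all }r\}\ge C\prod_r\gamma_r^{\delta_r},\tag{2}$$
where $C>0$ depends only on $M,N,L$.

## 3 System Description and Problem Definition

The source $\mathbf S$ consists of $n_s$ i.i.d. $\mathcal{CN}(0,1)$ samples. In block $l$ the receiver observes
$$\mathbf Y_l=\sqrt{\rho/M}\,H_l\mathbf X_l+\mathbf Z_l,\qquad \mathbf X_l\in\mathbb C^{M\times n},$$
where $\mathbf Z_l$ has i.i.d. $\mathcal{CN}(0,1)$ entries.

**Definition 1.** A code of bandwidth ratio $b$ consists of lengths $n\le bn_s$, an encoder $\mathbf S\mapsto(\mathbf X_1,\dots,\mathbf X_L)$ with $\sum_lE\|\mathbf X_l\|^2\le LMn$, and a decoder that computes $\hat{\mathbf S}$ from all the $\mathbf Y_l$ and $H_l$. Its expected distortion is $E\|\mathbf S-\hat{\mathbf S}\|^2/n_s$.

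**Definition 2.** Let $D^*(\rho,b)$ be the infimum of the expected distortion over such codes of all lengths. The distortion exponent and the full-diversity threshold are
$$\Delta(b)=\limsup_{\rho\to\infty}\frac{-\ln D^*(\rho,b)}{\ln\rho},\qquad b^*=\inf\{b:\Delta(b)=d_0\}.$$

The bandwidth ratio of [6] is $Lb$ in our notation. The informed-transmitter bound [3], [4] reads
$$\Delta(b)\le\Delta_{IT}(b)=\sum_{r=1}^T\min(b,\delta_r)\le d_0 .\tag{3}$$

## 4 Main Result

For $\lambda\ge1$ define
$$a(\lambda)=\inf_{t>0}\Big[t+\frac{\lambda t}{e^t-1}\Big].$$
Letting $t\to0$ gives $a(\lambda)\le\lambda$. The inequality is strict for $\lambda>2$, because the derivative at $t=0$ is $1-\lambda/2$. Taking $t=\ln(\lambda\ln\lambda)$ gives
$$a(\lambda)\le\ln\lambda+\ln\ln\lambda+1+o(1).\tag{4}$$
Numerically, $a(3)\approx2.7456$, $a(10)\approx4.56$ and $a(100)\approx7.46$.

### 4.1 Outer Bound

**Theorem 1.** For all $M$ and $N$, the following hold.

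(i) For every $L$,
$$b^*\ge\sum_{r=1}^T\frac{\delta_r}{r}\ge c\,(\ln T-1).$$
Moreover, if $T\ge2$, then $\Delta(b)<\Delta_{IT}(b)$ for all $\delta_T/T<b<b^*$.

(ii) As $L\to\infty$, with an error term that depends on $L$ only,
$$b^*\ge c\,\big(\ln L+\ln\ln L+1-o(1)\big).$$

(iii) If $L=3$, then $b^*\ge c\,a(3)$.

### 4.2 Inner Bound

**Theorem 2.** For all $M,N,L$, if $b\ge c\,a(d_0/c)$, then $\Delta(b)=d_0$, and the $\limsup$ in Definition 2 is a limit.

This strictly improves the condition of [6] whenever $LMN>2(M+N-1)$. That includes every system with $L\ge3$, every system with $L=2$ and $m\ge2$, and the single-block $4\times4$ channel.

The reason for the gain is easiest to see with scalar blocks. Suppose block $l$ has SNR $\rho^{\beta_l}$. Full diversity requires that the source be reproduced with distortion about $\rho^{-u}$ whenever $\sum_l\beta_l\ge u$.

The known scheme sends the layer that reaches this resolution at the single power level $\rho^{-u/L}$, which at least one block can hear. A block that hears much more deeply gains nothing from its extra depth.

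We spread the layer over the levels $\rho^{-zu}$, $z_0\le z\le z_1$. The shallow levels act as the index of a large bin, and each deeper level narrows that bin. A single strong block completes the description alone, while many moderate blocks complete it by pooling their coarse portions. Most of the layer can then be sent at power levels well below $\rho^{-u/L}$, and this saves bandwidth.

### 4.3 Special Cases

If $m=1$, then $d_0/c=L$. Theorems 1 and 2, together with (4), give the following.

**Corollary 1.** Let $\min(M,N)=1$. For three blocks,
$$b^*=c\,a(3)=2.7456\ldots\times c .$$
For many blocks,
$$b^*=c\,\big(\ln L+\ln\ln L+1+o(1)\big),$$
and $a(L)-b^*/c\to0$ as $L\to\infty$.

Three parallel Rayleigh channels therefore need a total bandwidth ratio of exactly $3a(3)\approx8.237$, where $9$ was the best known value. With one hundred channels, $746$ suffices instead of $10^4$.

In general $d_0/c\le T$, and we obtain the following.

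**Corollary 2.** Uniformly in $M,N,L$ as $T\to\infty$,
$$b^*=(1+o(1))(M+N-1)\ln T .$$
For fixed $M$ and $N$, $b^*=(M+N-1)(\ln L+\ln\ln L)+O(1)$ as $L\to\infty$.

For a single $M\times M$ block, the threshold is thus about $2M\ln M$ rather than $M^2$.

By [6], the bound (3) is attained for $b<\delta_T/T$. Hence, for $T\ge2$ and apart from the two endpoints, channel knowledge at the transmitter improves the exponent exactly on the interval $(\delta_T/T,\,b^*)$.

## 5 Proofs for the Outer Bound

### 5.1 Information Profiles

A *profile* is a function $F$ on $[0,1]^T$ with $F(0)=0$ and the following three properties.

1. $0\le F(\beta+\eta e_r)-F(\beta)\le\eta$ for $\eta\ge0$.
2. This increment is nonincreasing in each of the other coordinates.
3. $F$ is invariant under permutations of the blocks, and of the modes within a block.

**Lemma 1.** Let $\Delta=\Delta(b)$ and $0=u_0\le u_1\le\dots\le u_J$. For every $\epsilon>0$ there are profiles $F_0,\dots,F_J$ such that
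$$F_{j-1}(\beta)-F_j(\beta)\ge\frac{u_j-u_{j-1}}{b}-\epsilon\tag{5}$$
for all ordered $\beta$ with $\sigma(\beta)\ge d_0-\Delta+u_j$. If $u_j=u_{j-1}$, then $F_j=F_{j-1}$.

*Proof.* Take a sequence $\rho\to\infty$ and codes with expected distortion at most $\rho^{-\Delta+o(1)}$.

Relabel the blocks by an independent uniform permutation. Let $V$ consist of this permutation and the right singular vectors of the $H_l$. The singular vectors may be taken to form Haar-distributed frames, so $V$ is independent of $(G_r)$.

For mode $r$, let $\tilde{\mathbf X}_r\in\mathbb C^n$ be the projection of the input of its block on its singular vector, divided by $\sqrt M$. A sufficient statistic for the receiver consists of $V$, the gains, and the vectors $\tilde{\mathbf X}_r$ in white Gaussian noise of variance $1/(\rho G_r)$.

Let $\mathbf W_0,\mathbf W_1,\dots,\mathbf W_T$ be independent standard complex Brownian motions of the appropriate dimensions, and define
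$$\mathbf Y_r(\beta_r)=\tilde{\mathbf X}_r+\mathbf W_r(\rho^{-\beta_r}),\qquad \mathbf U_j=\mathbf S+\mathbf W_0(\rho^{-u_j}).$$
Write $\mathbf Y(\beta)$ for the collection of the $\mathbf Y_r(\beta_r)$, and put
$$F_j(\beta)=\frac{I(\mathbf S;\mathbf Y(\beta)\mid\mathbf U_j,V)-I(\mathbf S;\mathbf Y(0)\mid\mathbf U_j,V)}{n\ln\rho}.$$

Property 3 follows from the invariance of the law of $V$. The increment in Property 1, multiplied by $n\ln\rho$, is a conditional mutual information and equals
$$h\big(\mathbf Y_r(\beta_r+\eta)\mid\mathbf Y(\beta),\mathbf U_j,V\big)-h\big(\mathbf W_r(\rho^{-\beta_r-\eta})\mid\mathbf W_r(\rho^{-\beta_r})\big).$$
Raising another coordinate strengthens the conditioning in the first term, which gives Property 2. The first term is at most $h(\mathbf Y_r(\beta_r+\eta)-\mathbf Y_r(\beta_r))$. Evaluating the two Gaussian entropies then bounds the difference by $n\eta\ln\rho$, which gives Property 1.

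Let $D(\beta)$ be the minimum per-sample mean squared error in estimating $\mathbf S$ from $(\mathbf Y(\beta),V)$. A receiver with $G_r\le\rho^{\beta_r-1}$ for all $r$ does no better. By (2), uniformly over ordered $\beta$,
$$D(\beta)\le\rho^{-\Delta+d_0-\sigma(\beta)+o(1)}.$$
For $\beta$ as in the lemma and $u_j>u_{j-1}$, we therefore have
$$\begin{aligned}
I(\mathbf S;\mathbf Y(\beta)\mid\mathbf U_{j-1},V)-I(\mathbf S;\mathbf Y(\beta)\mid\mathbf U_j,V)
&\overset{(a)}=I(\mathbf U_j;\mathbf Y(\beta)\mid\mathbf U_{j-1},V)\\
&\ge h(\mathbf U_j\mid\mathbf U_{j-1})-h(\mathbf U_j\mid\mathbf Y(\beta),V)\\
&\overset{(b)}\ge n_s\ln\frac{\rho^{-u_{j-1}}/4}{D(\beta)+\rho^{-u_j}}\\
&\ge n_s\,(u_j-u_{j-1}-o(1))\ln\rho .
\end{aligned}$$
Step (a) uses the Markov chain $\mathbf U_{j-1}\div\mathbf U_j\div\mathbf S\div(\mathbf Y(\beta),V)$. Step (b) uses two facts. For large $\rho$, the conditional variance of a sample of $\mathbf U_j$ given $\mathbf U_{j-1}$ is at least $\rho^{-u_{j-1}}/4$. Also, $\mathbf U_j$ can be estimated from $(\mathbf Y(\beta),V)$ with error $D(\beta)+\rho^{-u_j}$.

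By the power constraint, the terms involving $\mathbf Y(0)$ lie in $[0,Tn\ln(1+L)]$. Since $n_s/n\ge1/b$, (5) holds for large $\rho$. ∎

### 5.2 Proof of Theorem 1(i)

Let $\beta^{(r)}$ have its first $r$ coordinates equal to one and the rest zero. For a profile $F$, we claim that $f(r)=F(\beta^{(r)})$ is concave in $r$.

Consider the increment obtained by switching on mode $r+1$. By Property 2, it cannot decrease if we first switch off one active mode. Switch off mode $r$ when $L\nmid r$, and mode $r+1-L$ when $L\mid r$. By Property 3, the resulting increment equals $f(r)-f(r-1)$, which proves the claim. Since $f(0)=0$, the ratio $f(r)/r$ is nonincreasing.

Apply Lemma 1 with $u_r=(\Delta-d_0+\delta_1+\dots+\delta_r)^+$ for $0\le r\le T$. The differences $x_r=u_r-u_{r-1}$ lie in $[0,\delta_r]$ and sum to $\Delta$. Moreover,
$$\sum_{r=1}^T\frac{x_r/b-\epsilon}{r}\le\sum_{r=1}^T\frac{F_{r-1}(\beta^{(r)})-F_r(\beta^{(r)})}{r}\le F_0(\beta^{(1)})\le1 .$$
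Hence $\sum_rx_r/r\le b$.

If $\Delta=d_0$, then $x_r=\delta_r$ for all $r$, which gives the first bound. The second follows from $\sum_r(c-\delta_r)/r\le2(m-1)\le c$.

For the last assertion, the case $c\le b<b^*$ is immediate, because then $\Delta_{IT}=d_0$. So let $\delta_T/T<b\le c$, and put $i=\max\{r:\delta_r\ge b\}$. Then
$$\Delta_{IT}=ib+\sum_{r>i}\delta_r,\qquad \Delta\le ib+\sum_rx_r(1-i/r).$$
If $i<T$, this gives $\Delta<\Delta_{IT}$. If $i=T$, then $\Delta=\Delta_{IT}$ would force $x_r=0$ for all $r<T$. That would give $Tb=x_T\le\delta_T$, a contradiction. ∎

### 5.3 Test Measures

From now on we use only the strongest mode of each block and set the other coordinates to zero. Such vectors are ordered, and $\sigma(\beta)=c\sum_{l\le L}\beta_l$.

Let $\mathcal F$ be the class of symmetric functions on $[0,\infty)^L$ that vanish at $0$ and have Properties 1 and 2. A profile yields a member of $\mathcal F$ when its arguments are clipped at $1$.

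The class $\mathcal F$ is closed under the rescaling $F\mapsto F(s\,\cdot)/s$. Each member is a uniform limit of smooth members, namely $EF(\beta+\epsilon\xi)-EF(\epsilon\xi)$, where the $\xi_l$ are i.i.d. with a smooth density supported in $[0,1]$. For smooth $F$ define
$$\mathcal RF(\beta)=\beta\cdot\nabla F(\beta)-F(\beta).$$

**Lemma 2.** Let $\pi$ be a finite measure on $\{\beta\in[0,1]^L:\sum_l\beta_l\ge\sigma_0\}$. Suppose that $\int\mathcal RF\,d\pi\le A$ for every smooth $F\in\mathcal F$, where $A>0$. Then $b^*\ge c\,\sigma_0|\pi|/A$.

*Proof.* Put $\Phi_s(F)=s^{-1}\int F(s\beta)\,d\pi$. Applying the hypothesis to $F(s\,\cdot)/s$ gives $s\,\partial_s\Phi_s(F)\le A$. Therefore
$$\Phi_{s'}(F)-\Phi_s(F)\le A\ln(s'/s),\qquad s'>s,$$
and by approximation this holds for all $F\in\mathcal F$. Also $0\le\Phi_s(F)\le L|\pi|$.

Suppose that $\Delta(b)=d_0$. Fix $\chi>1$ and $J$, and set $s_j=\chi^{j-J}$ and $u_j=c\sigma_0s_j$ for $1\le j\le J$. Then (5) applies at $s_j\beta$ for $\pi$-almost every $\beta$, and $u_j-u_{j-1}\ge c\sigma_0s_j(1-1/\chi)$. Summing over $j$,
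$$\begin{aligned}
\frac{J c\sigma_0|\pi|(1-1/\chi)}{b}-\epsilon|\pi|\sum_j\frac1{s_j}
&\le\sum_{j=1}^J\big[\Phi_{s_j}(F_{j-1})-\Phi_{s_j}(F_j)\big]\\
&\le L|\pi|+(J-1)A\ln\chi .
\end{aligned}$$
Let $\epsilon\to0$, then $J\to\infty$, and then $\chi\downarrow1$. ∎

Our test measures have the form
$$\pi=\pi_{e}+\int_0^{\tau^*}\pi_\tau\,d\tau .$$
Here $\pi_e$ is a unit mass at $e_1$. On the support of $\pi_\tau$, the smallest coordinate equals a number $y_\tau$ that is nondecreasing in $\tau$.

Assume that the sum of the $L$ marginals of $\int_0^\tau\pi_{\tau'}\,d\tau'$ has a density $\varphi_\tau$ on $(0,1]$. Define
$$Q_\tau(z)=1+\int_z^1\varphi_\tau,\qquad B_\tau(z)=z\varphi_\tau(z)-Q_\tau(z).$$

**Lemma 3.** Suppose that the following two conditions hold.

**(A)** For each smooth $F\in\mathcal F$ there are measurable functions $p_\tau(z)\in[0,\partial_1F(z,0,\dots,0)]$ that are nonincreasing in $\tau$, equal $\partial_1F(z,\dots,z)$ for $z\le y_\tau$, and satisfy
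$$\int\mathcal RF\,d\pi_\tau\le\int\sum_{l=1}^L\Big[\beta_l\,p_\tau(\beta_l)-\int_0^{\beta_l}p_\tau(z)\,dz\Big]d\pi_\tau .\tag{6}$$

**(B)** For some function $\varepsilon(z)\ge0$, we have $B_\tau(z)\le\varepsilon(z)$ whenever $z>y_\tau$ or $\tau=\tau^*$.

Then $\int\mathcal RF\,d\pi\le1+\int_0^1\varepsilon(z)\,dz$ for every smooth $F\in\mathcal F$.

*Proof.* The mass at $e_1$ contributes at most $1-\int_0^1\partial_1F(z,0,\dots,0)\,dz$. We represent this integral by an initial index $\tau=0^-$, at which $p_{0^-}(z)=\partial_1F(z,0,\dots,0)$ and $B$ jumps from $0$ to $-1$. By (6) and Fubini's theorem,
$$\int\mathcal RF\,d\pi\le1+\int_0^1dz\int p_\tau(z)\,d_\tau B_\tau(z).$$

Fix $z$ and write $p_\tau(z)=\int_0^1\mathbf 1\{p_\tau(z)>v\}\,dv$. The set $\{\tau:p_\tau(z)>v\}$ is an initial interval. Since $p_\tau(z)$ is constant on the terminal interval $\{\tau:y_\tau\ge z\}$, this set is either the whole range or disjoint from that terminal interval. In both cases, (B) shows that its $d_\tau B$-measure is at most $\varepsilon(z)$. Integrating over $v$ and $z$ completes the proof. ∎

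We shall verify (A) mostly for point masses of the form
$$\beta=(\underbrace{x,\dots,x}_{k},\,w,\,y,\dots,y),\qquad x\ge w\ge y .$$
Let $\hat\beta$ be obtained from $\beta$ by replacing its first $k$ coordinates by $1$, and set
$$p(z)=\partial_1F(z,\hat\beta_2\wedge z,\dots,\hat\beta_L\wedge z).\tag{7}$$

Integrating along the path $z\mapsto\beta\wedge z$ and using symmetry gives $F(\beta)=\sum_l\int_0^{\beta_l}p$. Property 2 gives
$$\partial_lF(\beta)\le\partial_lF(\beta\wedge\beta_l)=p(\beta_l).$$
Thus (6) holds. By Property 2 again, *a family of such point masses satisfies (A) whenever $\hat\beta$ is coordinatewise nondecreasing in $\tau$.*

### 5.4 Proof of Theorem 1(ii)

Fix an integer $K$ with $2\le K<L/2$. The family $(\pi_\tau)$ has two parts.

**First part.** Let $x$ decrease from $1$ to $1/K$, and put $k=\lfloor1/x\rfloor$. Place mass $\omega(x)\,|dx|$ at
$$(\underbrace{x,\dots,x}_{k},\,1-kx,\,0,\dots,0).$$
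The coordinates equal to $1-kx$ produce the marginal density
$$C(z)=\sum_{j\le K-1:\ z<1/(j+1)}\frac1j\,\omega\Big(\frac{1-z}{j}\Big).$$

Define
$$\omega(z)=\frac{z^{-2}-C(z)}{\lfloor1/z\rfloor},\qquad 1/K<z\le1 .$$
This is a recursion over the intervals $(1/(k+1),1/k]$, because $C(z)$ involves only earlier intervals.

By induction, $0\le\omega(z)\le z^{-2}/\lfloor1/z\rfloor$. Indeed, each term of $C(z)$ is then at most $(1-z)^{-2}$. There are fewer than $(1-z)/z$ terms, and none unless $z<1/2$. Hence $C(z)\le z^{-2}$.

We check (B) when the construction has reached $x$.

- For $z\ge x$, we have $\varphi_\tau(z)=z^{-2}$ and $Q_\tau(z)=1/z$. So $B_\tau(z)=0$.
- For $z<x$, at most $(1-z)/x$ terms of $C(z)$ are present, and none unless $z<1/2$. So
$$z\varphi_\tau(z)\le\frac{z}{x(1-z)}\le\frac1x\le Q_\tau(z).$$

At the end of this part, the same count gives $zC(z)\le2Kz$ for $z<1/K$.

Every point in this part has coordinate sum $1$. Its total mass is therefore at least $\int_{1/K}^1z\cdot z^{-2}\,dz=\ln K$.

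**Second part.** For $r>0$ put
$$\psi(r)=\frac{Lr}{e^r-1},\qquad \kappa(r)=-\psi'(r)=L\,\frac{(r-1)e^r+1}{(e^r-1)^2}.$$
The function $\kappa$ decreases from $L/2$ to $0$. Also $\kappa\le\psi$, since $e^r\ge1+r$. Direct substitution gives
$$\frac{\kappa}{\psi}+\frac{L-\kappa}{\psi+Lr}=1 .\tag{8}$$

Define $r_K$ by $\kappa(r_K)=K$. Let $r$ decrease from $r_K$ to $0$, and put
$$k(r)=\lceil\kappa(r)\rceil,\qquad \frac1{x(r)}=K+\int_r^{r_K}k(r')\,dr',\qquad \frac1{y(r)}=\frac1{x(r)}+Lr .$$
Place mass $|dr|$ at the point that has $k(r)$ coordinates equal to $x(r)$ and the remaining coordinates equal to $y(r)$.

Throughout the first part $k\le K-1$, and in the second part $k\ge K$. In the second part, both $k$ and $y$ increase as the construction proceeds. Hence $\hat\beta$ is nondecreasing along the entire family, and (A) holds.

As $r$ decreases, $1/x$ increases at rate $k$ and $1/y$ decreases at rate $L-k$. The two meet at $r=0$. So the second part lays down the marginal density $z^{-2}$, downward from $1/K$ and upward from $y(r_K)$.

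For $z\ge1/K$ we still have $B_\tau(z)=0$. For $z<1/K$, in the cases covered by (B), there are two possibilities. Either the second part has contributed no density at $z$, or it has contributed $z^{-2}$ on all of $[z,1/K]$. In the latter case $Q_\tau(z)\ge1/z$. In both cases $B_\tau(z)\le zC(z)$. Thus (B) holds with $\varepsilon(z)=2Kz\,\mathbf 1\{z<1/K\}$, and Lemma 3 gives $A=1+1/K$.

It remains to bound the coordinate sum. Since $k\le(1+1/K)\kappa$ and $K\le\psi(r_K)$, we have
$$\frac1x\le\Big(1+\frac1K\Big)\psi,\qquad \frac1y\le\Big(1+\frac1K\Big)(\psi+Lr).$$
Using $k\ge\kappa$, $x\ge y$ and (8), we obtain $kx+(L-k)y\ge K/(K+1)$. Lemma 2 now yields
$$b^*\ge c\,\Big(\frac{K}{K+1}\Big)^2\big(1+\ln K+r_K\big).\tag{9}$$

Take $K=\lceil\ln^2L\rceil$. Then $r_K\to\infty$, and $K=\kappa(r_K)\ge L(r_K-1)e^{-r_K}$. For large $L$ this gives first $r_K\ge\ln(L/K)$, and then
$$r_K\ge\ln(L/K)+\ln\big(\ln(L/K)-1\big)=\ln(L/K)+\ln\ln L-o(1).$$
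Substituting in (9) proves part (ii). ∎

### 5.5 Proof of Theorem 1(iii)

Let $L=3$. We use $\tau=y\in[0,1/3]$ as the parameter, and write $x=1-2y$ and $\ell=x-y=1-3y$.

**The weights.** For $0<y<1/3$ define $\tilde C(y)$ by
$$\int_y^x\Big(z-\frac13\Big)\big(z^{-2}-\tilde C(y)\big)\,dz=0 .\tag{10}$$
Substituting $z=1/3+\ell v$ gives
$$\tilde C(y)=6\int_{-1/3}^{2/3}v\,(1/3+\ell v)^{-2}\,dv .$$
The derivative with respect to $\ell$ is negative, so $\tilde C$ is strictly increasing in $y$. It tends to $9$ as $y\to1/3$. At $y=1/5$ it has the sign of $\ln3-10/9$, which is negative. Hence $\tilde C$ has a unique zero $y_0\in(1/5,1/3)$. Put $x_0=1-2y_0$ and $C=\tilde C^+$.

We claim that $C(y)\le x^{-2}$. The function $g(v)=(1/3+\ell v)^{-2}-x^{-2}$ is convex and vanishes at $v=2/3$. So $g(v)/(2/3-v)$ is nonincreasing. Since $\int_{-1/3}^{2/3}v(2/3-v)\,dv=0$, it follows that
$$\tilde C(y)-x^{-2}=6\int_{-1/3}^{2/3}v\,g(v)\,dv\le0 .$$

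The two weights
$$\alpha(y)=2\big(x^{-2}-C(y)\big),\qquad \gamma(y)=\tfrac12\,\ell\,C'(y)$$
are therefore nonnegative. Differentiating (10) gives
$$2\alpha(y)+\gamma(y)+C(y)=y^{-2},\qquad y_0<y<1/3 .\tag{11}$$

Let $\pi_y$ be the sum of two measures:

- $\alpha(y)$ times the point mass at $(x,y,y)$;
- $\gamma(y)$ times the law of $(\xi,\,x+y-\xi,\,y)$, where $\xi$ is uniform on $[y,x]$.

All these points have coordinate sum $1$.

**Condition (A).** Take $p_y(z)=\partial_1F(z,\,y\wedge z,\,y\wedge z)$. The point mass satisfies (6), as shown after (7).

The second measure has positive weight only for $y\ge y_0$, where $x\le3y$. Let $\xi^+\ge\xi^-$ be its first two coordinates in decreasing order. For $z\in[y,x]$ put
$$q(z)=\partial_1F(z,\,x+y-z,\,y)\le p_y(z).$$
Raise the coordinates from $0$ to $(y,y,y)$ together, then raise one to $\xi^+$, and then another to $\xi^-$. For $z\le\xi^-$ we have $\xi^+\le x+y-z$, so Property 2 gives
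$$F(\xi^+,\xi^-,y)\ge3\int_0^yp_y+\int_y^{\xi^+}p_y+\int_y^{\xi^-}q .$$
The derivatives of $F$ in these two coordinates are $q(\xi^+)$ and $q(\xi^-)$. The derivative in the third is at most $p_y(y)$. Per unit weight, the left side of (6) minus the right side is therefore at most
$$\int_y^x\big(q(z)-p_y(z)\big)\Big[\frac{2z}{\ell}-\Pr\{\xi^->z\}\Big]dz .$$
Now $\Pr\{\xi^->z\}=(x+y-2z)^+/\ell$ and $4z\ge4y\ge x+y$. The bracket is thus nonnegative, and (6) holds.

**Condition (B).** Suppose that the construction has reached $y$.

- For $z\ge x$, write $z=1-2y'$. The point masses contribute the density $\alpha(y')/2$, and the uniform coordinates contribute $\int_0^{y'}2\gamma/\ell=C(y')$. So $\varphi_y(z)=z^{-2}$ and $B_y(z)=0$.
- For $y<z<x$, we have $z\varphi_y(z)=zC(y)\le1/x\le Q_y(z)$.

At the end of the construction, (11) gives $\varphi(z)=z^{-2}$ on all of $(y_0,1)$, so $B=0$ there. For $z<y_0$,
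$$\varphi(z)=\frac{4}{(1-2z)^2}\le\frac{4}{x_0^2}\le\frac1{y_0^{2}},$$
where the last step is (11) as $y\downarrow y_0$. Hence $z\varphi(z)\le1/y_0\le Q(z)$. So (B) holds with $\varepsilon=0$, and Lemma 3 gives $A=1$.

**The mass.** The unit mass at $e_1$ and the range $y\le y_0$ have total mass $1/x_0$. For $y>y_0$, the three marginals add up to the density $z^{-2}$ on $(y_0,x_0)$. Using $x_0+2y_0=1$,
$$|\pi|=\frac1{x_0}+\frac13\Big(\frac1{y_0}-\frac1{x_0}\Big)=\frac1{3x_0y_0}.$$
Put $t=\ln(x_0/y_0)$. The equation $\tilde C(y_0)=0$ says that $t=(x_0-y_0)/(3x_0y_0)$. Therefore
$$|\pi|=\frac{t\,(x_0+2y_0)}{x_0-y_0}=t+\frac{3t}{e^t-1}\ge a(3).$$
Lemma 2 with $\sigma_0=A=1$ completes the proof. ∎

## 6 Proof of the Inner Bound

Let $b\ge c\,a(d_0/c)$. Fix $\theta\in(0,1)$ and an integer $J$, and put $\epsilon=d_0/J$ and $u_j=j\epsilon$.

Choose $t>0$ such that $\theta\,[\,ct+d_0t/(e^t-1)\,]<b$, and set
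$$z_0=\frac1{d_0+c(e^t-1)},\qquad z_1=e^tz_0 .$$
Then
$$d_0z_0+c(z_1-z_0)=1,\qquad \frac{b(z_1-z_0)}{t}>\theta .\tag{12}$$
We fix a large $\rho$ and let $n_s\to\infty$, with $n=\lfloor bn_s\rfloor$.

### 6.1 Code-book Generation

The Gaussian source is successively refinable [17]. Hence, for large $n_s$, there is a $J$-stage source code with rate $\theta\epsilon\ln\rho+1$ per stage whose distortion after $j$ stages is at most $\rho^{-\theta u_j}$. Its reproduction vectors may be taken to have squared norm at most $2n_s$.

To the $\nu$-th channel use of every block, assign the parameter
$$z^{(\nu)}=z_0e^{t\nu/n},\qquad 1\le\nu\le n .$$
For each stage $j$ and each value of its index, draw independently a codeword that spans all antennas, blocks and channel uses. Its entries are independent complex Gaussian variables. At a channel use with parameter $z$, their variance is
$$\rho^{-zu_{j-1}}-\rho^{-zu_j}.$$

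### 6.2 Encoding

The encoder sends the sum of the $J$ codewords selected by the source code. The variances telescope, so the power constraint holds on average over the codebooks.

### 6.3 Decoding

The receiver computes
$$\beta_r=1+\frac{\ln(G_r\wedge1)}{\ln\rho}.$$
It decodes, in order, the stages $j$ with $u_j\le\sigma(\beta)$. Each stage is decoded from all blocks and channel uses jointly. Earlier stages are subtracted, and later stages are treated as Gaussian noise. The receiver then outputs the source reproduction based on the decoded stages.

### 6.4 Analysis of the Distortion

At a channel use with parameter $z$, the mutual information available to stage $j$, summed over the blocks, is at least
$$\sum_{r=1}^T\ln\frac{1+G_r\rho^{1-zu_{j-1}}/M}{1+G_r\rho^{1-zu_j}/M}\ \ge\ z\epsilon\ln\rho\cdot\#\{r:\beta_r\ge zu_j\}-T\ln(M+1).$$

As $n\to\infty$, the empirical law of the $z^{(\nu)}$ tends to $dz/(tz)$ on $[z_0,z_1]$. The average of the right side therefore tends to
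$$\frac{\epsilon\ln\rho}{t}\sum_{r=1}^T\min\Big\{\Big(\frac{\beta_r}{u_j}-z_0\Big)^+,\ z_1-z_0\Big\}-T\ln(M+1).\tag{13}$$
The $r$-th term of the sum measures how much of the nested description mode $r$ has collected.

If $\sigma(\beta)\ge u_j$, then
$$\sum_r\Big(\frac{\beta_r}{u_j}-z_0\Big)^+\overset{(a)}\ge\frac1c\sum_r\delta_r\Big(\frac{\beta_r}{u_j}-z_0\Big)\ge\frac{1-d_0z_0}{c}\overset{(b)}=z_1-z_0,$$
where (a) uses $0<\delta_r\le c$ and (b) uses (12). So the sum in (13) is at least $z_1-z_0$.

By (12), $b$ times (13) then exceeds the rate $\theta\epsilon\ln\rho+1$ of the stage, for all $\rho$ beyond a value that does not depend on the channel realization.

For a fixed realization, the information density is a sum of independent terms with bounded variances. The usual random-coding argument thus shows that the probability of a decoding error tends to zero as $n_s\to\infty$. This probability does not depend on the source indices. By dominated convergence over the channel, and since the reproductions are bounded, decoding errors add a vanishing amount to the distortion.

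By (1),
$$\Pr\{\sigma(\beta)<u_j\}\le C_\theta\,\rho^{-\theta(d_0-u_j)}.$$
For large $n_s$, the expected distortion averaged over the codebooks is therefore at most
$$\sum_{j=1}^JC_\theta\,\rho^{-\theta(d_0-u_j)}\rho^{-\theta u_{j-1}}+2\rho^{-\theta d_0}\le(JC_\theta+2)\,\rho^{-\theta(d_0-\epsilon)} .$$

By Markov's inequality, some choice of codebooks has both its distortion and its power within a factor $3$ of their averages. This factor in power is absorbed by replacing $\rho$ with $3\rho$, which does not affect the exponent. Hence
$$\liminf_{\rho\to\infty}\frac{-\ln D^*(\rho,b)}{\ln\rho}\ge\theta(d_0-\epsilon).$$
Letting $J\to\infty$ and $\theta\to1$, and using (3), proves Theorem 2. ∎

## References

[1] A. Maor and N. Merhav, "On successive refinement for the Kaspi/Heegard–Berger problem," arXiv preprint, December 2008.

[2] J. N. Laneman, E. Martinian, G. W. Wornell and J. G. Apostolopoulos, "Source-channel diversity for parallel channels," *IEEE Trans. Inform. Theory*, 2005. arXiv:cs/0412113.

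[3] G. Caire and K. Narayanan, "On the distortion SNR exponent of hybrid digital–analog space–time coding," *IEEE Trans. Inform. Theory*, 2007.

[4] D. Gündüz and E. Erkip, "Joint source-channel codes for MIMO block-fading channels," *IEEE Trans. Inform. Theory*, 2008. arXiv:0711.1161.

[5] D. Gündüz and E. Erkip, "Distortion exponent of parallel fading channels," *Proc. IEEE ISIT*, 2006.

[6] K. Bhattad, K. R. Narayanan and G. Caire, "On the distortion SNR exponent of some layered transmission schemes," *IEEE Trans. Inform. Theory*, 2008. arXiv:cs/0703035.

[7] D. Gündüz, A. Goldsmith and H. V. Poor, "Distortion exponent in MIMO channels with feedback," arXiv:0910.4901.

[8] E. Tuncel, "Slepian–Wolf coding over broadcast channels," *IEEE Trans. Inform. Theory*, 2006.

[9] Z. Reznic, M. Feder and R. Zamir, "Distortion bounds for broadcasting with bandwidth expansion," *IEEE Trans. Inform. Theory*, 2006.

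[10] C. Tian, S. N. Diggavi and S. Shamai, "Approximate characterizations for the Gaussian source broadcast distortion region," *IEEE Trans. Inform. Theory*, 2011.

[11] T. S. Han, "Nonnegative entropy measures of multivariate symmetric correlations," *Information and Control*, 1978.

[12] R. W. Yeung and Z. Zhang, "On symmetrical multilevel diversity coding," *IEEE Trans. Inform. Theory*, 1999.

[13] V. Vovk and R. Wang, "Combining p-values via averaging," *Biometrika*, 2020.

[14] P. Embrechts and G. Puccetti, "Bounds for functions of dependent risks," *Finance and Stochastics*, 2006.

[15] B. Wang and R. Wang, "The complete mixability and convex minimization problems with monotone marginal densities," *J. Multivariate Analysis*, 2011.

[16] L. Zheng and D. N. C. Tse, "Diversity and multiplexing: a fundamental tradeoff in multiple-antenna channels," *IEEE Trans. Inform. Theory*, 2003.

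[17] W. H. R. Equitz and T. M. Cover, "Successive refinement of information," *IEEE Trans. Inform. Theory*, 1991.
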